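\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf\large Comment on the Phase Diagram of the One-Dimensional Disordered Bosonic Hubbard Model: Proof of the Bose Glass and Exact Classical-Field Boundary}

\bigskip
In Ref.~\cite{PS} Prokof'ev and Svistunov used quantum Monte Carlo simulations to locate the superfluid (SF) and Bose-glass (BG) phases of the chain
\begin{equation}
H=-\sum_i(a_i^\dagger a_{i+1}+{\rm h.c.})+\frac U2\sum_i n_i(n_i-1)+\sum_i(\epsilon_i-\mu)n_i
\label{H}
\end{equation}
at unit filling. The $\epsilon_i$ are independent and uniform on $[-\Delta,\Delta]$; our $U$ and $\Delta$ are twice theirs. They drew the SF-BG line where the Luttinger parameter takes the value $K=3/2$ of Ref.~\cite{GS}. It was later argued that rare weak links can destroy superfluidity before this value is reached \cite{Altman,Pollet}. In the most complete treatment \cite{Yao}, the weakest link in a sample of length $L$ is postulated to scale as $L^{\zeta-1}$, the exponent $\zeta$ is extracted from simulations, and the transition occurs at $K=\max(3/2,1/\zeta)$. In the classical-field limit the boundary has been found numerically \cite{Fontanesi} and in a WKB approximation \cite{Vosk}, which puts it at a $U$-independent chemical potential. Both give $\Delta\propto U^{3/4}$ at weak coupling. The BG itself \cite{GS,Fisher} has been proved to exist for hard-core bosons, which map to free fermions \cite{KP,SW}, and loss of superfluidity has been proved in a mean-field scaling limit \cite{KMSY}. We know of no proof at finite $U$ and fixed density.

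In this comment we give such a proof, for every $U>0$ and in an explicit part of the phase diagram. The insulating region is bounded by a line $\mu_c(\Delta)$ defined by a one-particle problem. For the classical field this line is the exact SF-BG boundary, and the same problem gives the exact value of $\zeta$.

\bigskip
Let the sites $-L/2<i\le L/2$ form a ring, and let $\mu>-2-\Delta$, since otherwise the lattice is empty. Let $E_N$ be the lowest eigenvalue of $H$ with $N$ particles. We take $N$ to minimize $E_N$, and write $\av{\cdots}$ for averages in the corresponding ground state $\Psi$, which is non-negative in the occupation basis. With a phase twist $\theta$ around the ring, the stiffness is $\rho_L=L\lim_{\theta\to0}[E_N(\theta)-E_N]/\theta^2$. A bar denotes the disorder average.

Introduce the one-particle operator
\[
(h\phi)_i=v_i\phi_i-\phi_{i-1}-\phi_{i+1},\qquad v_i=\epsilon_i-\mu ,
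\]
and its restriction $h_I$ to an interval $I$. Put $B_I=\det h_I$ if $h_I$ is positive definite, and $B_I=0$ otherwise. With $B_\ell=B_{[1,\ell]}$, define
\begin{equation}
q(\mu,\Delta)=\sup\big\{p>0:\ \overline{B_\ell^{\,p}}<1\ \text{for some }\ell\big\}.
\label{q}
\end{equation}
We show below that $q$ is finite precisely for $\mu<\Delta-2$ and is strictly increasing in $\mu$ there. Thus there is a threshold $\mu_c(\Delta)$ with $q<1$ below it and $q>1$ above it. Neither $q$ nor $\mu_c$ depends on $U$.

\medskip\noindent{\bf Theorem 1} (quantum model). {\it Let $U>0$ and $-2-\Delta<\mu<\Delta-2$.

(a) Almost surely, $E_{N+1}-E_N\to0$ and $\rho_L\le L^{1-1/q+o(1)}$ as $L\to\infty$. In particular, for every $\mu<\mu_c$ the system is gapless and has zero stiffness.

(b) For Lebesgue-almost every $\mu<\mu_c$ and every $0<\beta<(1-q)/(1+q)$, there is almost surely a finite $r_0$ such that
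\begin{equation}
\av{a_0^\dagger a_j}\le e^{-|j|^\beta},\qquad \rho_L\le e^{-L^\beta}
\label{decay}
\end{equation}
for all $j$ and $L$ with $r_0\le|j|\le L/2$. At every $\mu$ with $q<1/2$, without exception, the same holds for $0<\beta<(1-2q)/(1+q)$.}

\medskip
The classical-field ground state is the minimizer $\phi\ge0$ of $(\phi,h\phi)+(U/2)\sum_i\phi_i^4$. Its links are $J_i=\phi_i\phi_{i+1}$, and its stiffness is their harmonic mean, $\rho^{\rm cl}_L=L/\sum_iJ_i^{-1}$ \cite{Leggett,Vosk,KMSY}.

\medskip\noindent{\bf Theorem 2} (classical field). {\it Let $U>0$. The following hold in probability as $L\to\infty$. If $q<\infty$, then $\min_iJ_i=L^{-1/q+o(1)}$, that is,
\begin{equation}
\zeta=1-1/q .
\end{equation}
If $\mu<\mu_c$, then $\rho_L^{\rm cl}=L^{1-1/q+o(1)}\to0$. If $\mu>\mu_c$, then $\rho^{\rm cl}_L$ stays above a positive constant.}

\medskip\noindent{\bf Theorem 3} (position of the line). {\it (a) For all $\Delta>0$,
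\begin{equation}
\Delta-2\sqrt{\Delta+1}\le\mu_c\le\Delta-2\sqrt\Delta .
\label{bounds}
\end{equation}

(b) Put $\kappa=(\Delta^2/3)^{1/3}$ and $\mu=-2+\hat\mu\kappa^2$. Let $e(\hat\mu,p)$ be the lowest eigenvalue of
\begin{equation}
-\frac{d^2}{dz^2}+(z^2+\hat\mu)^2-2(1+p)z
\label{osc}
\end{equation}
on the real line. As $\Delta\to0$ at fixed $\hat\mu$, $q$ tends to the unique positive root $p$ of $e(\hat\mu,p)=0$. Moreover $\mu_c=-2+[\hat\mu_c+o(1)]\kappa^2$, where $\hat\mu_c$ is the positive root of $e(\hat\mu,1)=0$, and $0.35<\hat\mu_c<0.43$.}

\medskip\noindent{\bf Corollary.} {\it At unit filling ($N/L\to1$), the quantum model is gapless and has zero stiffness if
\begin{equation}
\Delta>2U+2\sqrt{2U},\qquad\text{or if $U$ is small enough and}\quad\Delta>6.5\,U^{3/4}.
\label{unit}
\end{equation}
For $\Delta>4U+30$ the bounds (\ref{decay}) also hold, with some $\beta>0$.}

\medskip
Several tools in the proofs are borrowed. Bounding the stiffness by a density minimum is Leggett's idea \cite{Leggett}. Inequality (\ref{sub}) below is a lattice version of that of Ref.~\cite{HO}. The exponential weight and the averaging over $\mu$ follow Agmon \cite{Agmon} and Wegner \cite{Wegner}. The average of $B_\ell$, and the reduction of its continuum version to an eigenvalue problem, appear in the counting of stable equilibria of an elastic line \cite{FLRT}. Throughout, $V=2+\Delta+|\mu|$, and $c,C$ are positive constants independent of the length scales.

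\bigskip
We begin with the statistics of $B_\ell$, which rests on three facts.
\begin{itemize}
\item[(i)] By Fischer's inequality, $B_{I\cup I'}\le B_IB_{I'}$ for adjacent intervals. In particular $B_\ell\le VB_{\ell-1}\le V^\ell$.
\item[(ii)] $\Pr(B_\ell>0)\le Ce^{-c\ell}$, because a stretch of suitable fixed length with all $\epsilon_i$ near $-\Delta$ has a negative eigenvalue.
\item[(iii)] $B_\ell$ is continuous and non-increasing in $\mu$.
\end{itemize}
By (i), if $\overline{B_\ell^{\,p}}<1$ for one $\ell$, then this moment decays exponentially in $\ell$. The condition is open in $p$ and $\mu$, holds for small $p$ by (ii), and passes to smaller $p$ by Jensen's inequality. Hence, for all $\ell$,
\begin{equation}
\overline{B_\ell^{\,p}}\le C_pe^{-c_p\ell}\quad(0<p<q),\qquad \overline{B_\ell^{\,p}}\ge1\quad(p\ge q).
\label{dich}
\end{equation}
For $\mu\ge\Delta-2$ we have $B_\ell\le\ell+1$, so $q=\infty$. For $\mu<\Delta-2$, an event of probability $e^{-C\ell}$ (all $\epsilon_i$ near $\Delta$) gives $B_\ell\ge e^{c\ell}$, so $q<\infty$. Lowering $\mu$ by $s$ multiplies $B_\ell$ by at least $[1+s/(V+2)]^\ell$, while lowering $p$ by $s'$ divides $B_\ell^p$ by at most $(V+s)^{s'\ell}$. Starting from $p=q$ and taking $s'$ small, we see that $q$ strictly decreases when $\mu$ is lowered.

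\medskip\noindent{\bf Lemma 1.} {\it Let $\mu<\Delta-2$. There is a constant $A$ such that the following holds for large $x$, with $\ell=\lceil A\ln x\rceil$ and $\eta=(\Delta-\mu-2)/\ell$. With probability at least $cx^{-q}$, a block of $\ell$ sites contains an interval $I$ with $h_I\ge\eta$ and $\det h_I\ge x/4$.}

\medskip\noindent{\it Proof.} For $x>1$ let $S(x)$ be the probability that $B_k\ge x$ for some $k$. At the first such $k$ we have $B_k<Vx$, and the later sites are independent of the earlier ones. So (i) gives $S(Vxy)\le S(x)S(y)$, and hence $S((Vx)^n)\le S(x)^n$.

Suppose $S(x)<(Vx)^{-q}$ for some $x$. Then $S(y)\le Cy^{-p}$ with $p>q$, so the moments of $B_k$ of any order between $q$ and $p$ are bounded in $k$. H\"older's inequality and (ii) give $\overline{B_k^{\,q}}\to0$, contradicting (\ref{dich}). Therefore $S(x)\ge(Vx)^{-q}$. By (ii), for large $A$ at least half of this probability comes from $k\le\ell$.

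Now apply the map $\epsilon_i\to(1-1/\ell)\epsilon_i+\Delta/\ell$ on the block. It sends $[-\Delta,\Delta]^\ell$ into itself with Jacobian $(1-1/\ell)^\ell\ge1/4$. It replaces $h_I$ by a matrix no smaller than $(1-1/\ell)h_I+\eta$. The image of the event just constructed has the required properties. $\square$

\medskip
We call such an interval an $x$-barrier, and put $\lambda=\eta/4$.

\medskip\noindent{\bf Lemma 2.} {\it For large $x$, every $x$-barrier $I$ contains a bond $(b-1,b)$ with the following property. If $0\le\phi_i\le\phi_{\max}$ for all $i$, and
\[
(h\phi)_i\le\lambda(\delta_{i,b}\,\phi_{b-1}+\delta_{i,b-1}\,\phi_b)\qquad(i\in I),
\]
then $\phi_{b-1}^2$ and $\phi_b^2$ are at most $C\phi_{\max}^2(\ln x)/x$.}

\medskip\noindent{\it Proof.} Let $I=[1,k]$, $D=\det h_I$ and $G=h_I^{-1}$. For $i\le j$, Cramer's rule gives $G_{ij}=B_{[1,i-1]}B_{[j+1,k]}/D$, with $B_\emptyset=1$. So $0<G_{ij}\le1/\eta$, and the columns $g_i^-=G_{i1}$, $g_i^+=G_{ik}$ obey
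\begin{equation}
g_i^-g_i^+=G_{ii}/D .
\label{gg}
\end{equation}
Extended by the boundary values 0 and 1, both solve $hg^\pm=0$ in $I$. Hence their values on adjacent sites of $I$ differ by a factor of at most $V$. Also $g_1^-,g_k^+\ge1/V>1/D=g_k^-=g_1^+$.

Let $b$ be the first site with $g_b^+\ge g_b^-$, so that $2\le b\le k$. Then $g_b^+\le Vg_{b-1}^+<Vg^-_{b-1}\le V^2g_b^-$. By (\ref{gg}), $(g_i^-+g_i^+)^2\le C/(\eta x)$ at $i=b$, and therefore also at $i=b-1$. Applying $G$ to the assumed inequality gives
\[
\phi_i\le\phi_{\max}(g_i^-+g_i^+)+\tfrac12\max(\phi_{b-1},\phi_b).
\]
The claim follows on taking $i=b-1$ and $i=b$. $\square$

\bigskip
We turn to the quantum model, allowing for the moment arbitrary nearest-neighbor hopping amplitudes $t_{ij}\in[0,2]$. Put $\phi_i=\av{n_i}^{1/2}$. Since the energy has been minimized over $N$, we have $\av{a_i^\dagger[H,a_i]}\ge0$. Evaluating the commutator and using the Cauchy--Schwarz inequality,
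\begin{equation}
v_i\phi_i^2+U\av{n_i(n_i-1)}\le\phi_i\sum_jt_{ij}\phi_j .
\label{sub}
\end{equation}
At the site where $\phi$ is largest this gives $\phi_{\max}^2\le1+(V+4)/U$. It then gives $\av{n_i^2}\le C$ at every site. Dropping the interaction term shows that $h\phi\le0$ when all $t_{ij}=1$. More generally, $\phi$ satisfies the hypothesis of Lemma 2 when the amplitude on the bond $(b-1,b)$ is at most $1+\lambda$ and the other bonds touching $I$ are unchanged.

Next, let $u$ be a real unit vector and $a_u=\sum_iu_ia_i$. The average of $[a_u,[H,a_u^\dagger]]$ is the sum of the non-negative terms $\av{a_u(H-E_N)a_u^\dagger}$ and $\av{a_u^\dagger(H-E_N)a_u}$. Since $\av{a_ua_u^\dagger}\ge1$,
\begin{equation}
0\le E_{N+1}-E_N\le(u,hu)+2U\sum_iu_i^2\av{n_i}.
\label{HF}
\end{equation}
This forces particles into every stretch on which $h$ has a negative eigenvalue, so the density is positive.

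\medskip\noindent{\it Proof of Theorem 1(a).} Take $x=L^\nu$ with $0<\nu<1/q$. By Lemma 1 and the Borel--Cantelli lemma, almost surely all large rings contain an $x$-barrier. Put the whole twist on its bond $(b-1,b)$ and use $\Psi$ as a trial state. By Lemma 2,
\[
E_N(\theta)-E_N\le2(1-\cos\theta)\phi_{b-1}\phi_b\le C\theta^2L^{-\nu}\ln L .
\]
Letting $\nu\uparrow1/q$ gives the bound on $\rho_L$.

Since $|\mu+2|<\Delta$, for small $s>0$ and any $k$ all large rings contain $3k$ consecutive sites with $2+s<v_i<2+2s$. There $h\phi\le0$ implies $\phi_i\le(\phi_{i-1}+\phi_{i+1})/(2+s)$, so $\phi_i\le C(1+s/2)^{-k}$ on the middle $k$ sites. Take $u$ in (\ref{HF}) constant on those sites and zero elsewhere. Then $E_{N+1}-E_N\le2s+2/k+C(1+s/2)^{-2k}$. Let $k\to\infty$ and then $s\to0$. $\square$

\medskip\noindent{\it Proof of Theorem 1(b).} Fix $-2-\Delta<\mu_1<\mu_2<\mu_c$ and write $q=q(\mu_2)$. Choose $\sigma,\beta>0$ with $\beta(1+q)<1-q-q\sigma$. There is then a $\nu$ with
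\begin{equation}
1+\sigma+\beta<\nu<(1-\beta)/q .
\label{nu}
\end{equation}
For $r$ a large power of 2, put $x=r^\nu$, $M=\lceil r^\beta\rceil$ and $\delta=r^{-1-\sigma}$. Take $\lambda$ and the constant in Lemma 2 at their values for $\mu_2$. Call the window $[-r,r]$ {\it good} at $\mu$ if two conditions hold.
\begin{itemize}
\item[(G1)] Each of $[-r,-1]$ and $[1,r]$ contains $M$ disjoint intervals, each having a bond with the property stated in Lemma 2. We call these $2M$ bonds weak.
\item[(G2)] When the weak bonds are cut, each of the $2M-1$ islands between them has a unique optimal particle number $m_k$, and any other number costs an energy of at least $\delta$.
\end{itemize}
Goodness depends only on the $v_i$ in the window. Nothing is assumed about neutral excitations of the islands, or about the rest of the ring.

{\it Step 1: large windows are good.} By Lemma 1, the expected number of blocks with an $x$-barrier in each half of the window is at least $cr^{1-q\nu}/\ln r\gg M$. By Chernoff's bound, (G1) holds at $\mu_2$ with probability at least $1-e^{-cM}$. The same bonds serve for all $\mu\le\mu_2$, because lowering $\mu$ only strengthens the hypothesis of Lemma 2.

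With these bonds fixed, each $m_k$ is a non-decreasing function of $\mu$, and $\sum_km_k\le Cr$ by (\ref{sub}). So there are at most $Cr$ jump points near $[\mu_1,\mu_2]$. If $\mu$ is farther than $\delta$ from all of them, $m_k$ is also optimal at $\mu\pm\delta$, and this implies (G2). The values of $\mu\in[\mu_1,\mu_2]$ at which the window is not good thus have total length at most $Cr^{-\sigma}$. This is summable over powers of 2. By the Borel--Cantelli lemma and Fubini's theorem, for almost every $\mu\in[\mu_1,\mu_2]$, almost surely all large windows are good.

If $q<1/2$ we may take $\sigma>1$ and treat $\mu=\mu_2$ itself. Let $P_r(\mu)$ be the probability that the window is not good, and put $s=r^{-(1+\sigma)/2}$. The mean of $P_r$ over $[\mu_2-s,\mu_2]$ is at most $Cr^{-\sigma}/s+e^{-cM}$. Shifting $\mu$ by at most $s$ changes the joint law of the $2r+1$ variables $v_i$ by at most $Crs$ in total variation. Hence $P_r(\mu_2)\le Cr^{-(\sigma-1)/2}$, which is again summable.

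{\it Step 2: an operator bound on the weak bonds.} Take a good window in a ring with $L>2r$. Let $T$ be the sum of $a_{b-1}^\dagger a_b+{\rm h.c.}$ over the weak bonds. Write $H_t=H_0-tT$, where $H_1=H$, and let $E^{(t)}$ be the lowest eigenvalue of $H_t$ over all particle numbers. We have $E^{(1)}\le E^{(0)}$, since $T$ has zero mean in a state with definite island charges.

Lemma 2 applies to the ground state of $H_{1+\lambda}$. Using that state as a trial state for $H_0$ gives $E^{(0)}\le E^{(1+\lambda)}+w$, where $w=CM(\ln r)/x$. The inequality $H_{1+\lambda}\ge E^{(1+\lambda)}$ therefore implies
\begin{equation}
(1+\lambda)T\le H_0-E^{(0)}+w .
\label{form}
\end{equation}
Let $N_k$ be the particle number of the island between the $k$th and $(k+1)$th weak bonds, counted from the left. Let $\Pi$ project on the states with $N_k=m_k$ for all $k$. By (G2),
\begin{equation}
H_0-E^{(0)}\ge\delta(1-\Pi).
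\label{gap}
\end{equation}

{\it Step 3: a weighted estimate.} Define
\[
y_k=\sum_{l<k}(N_l-m_l)\quad(1\le k\le2M),\qquad d=\min_{Y\in\mathbb Z}\sum_{k=1}^{2M}|y_k-Y| .
\]
A hop across the $k$th weak bond, $k\ge2$, changes only $y_k$, by one. A hop across the first changes all of $y_2,\dots,y_{2M}$ by the same unit. In either case $d$ changes by at most one. Also $d$ commutes with $H_0$ and vanishes on the range of $\Pi$.

Define $\alpha>0$ by $\cosh\alpha=1+\lambda/2$, so that $\alpha\ge c/\sqrt{\ln r}$. The vector $\Phi=e^{\alpha d}\Psi$ obeys $(H_0-E^{(1)})\Phi=e^{\alpha d}Te^{-\alpha d}\Phi$. Since $\Phi\ge0$, and $T$ is symmetric with non-negative matrix elements, (\ref{form}) gives
\[
X\equiv(\Phi,[H_0-E^{(0)}]\Phi)\le\cosh\alpha\,(\Phi,T\Phi)\le\frac{1+\lambda/2}{1+\lambda}\,\big(X+w\|\Phi\|^2\big).
\]
Thus $X\le3w\|\Phi\|^2/\lambda$. By (\ref{nu}), $w/(\lambda\delta)\to0$ as $r\to\infty$. So for large $r$, (\ref{gap}) gives $\|(1-\Pi)\Phi\|^2\le\|\Phi\|^2/2$. Since $\Pi\Phi=\Pi\Psi$, we obtain, uniformly in $L$,
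\begin{equation}
\av{e^{2\alpha d}}=\|\Phi\|^2\le2,\qquad(\Phi,T\Phi)\le X+2w\le1 .
\label{Ag}
\end{equation}

{\it Step 4: correlations and stiffness.} Moving a particle from a site $j$ with $|j|>r$ to the origin raises exactly $M$ of the $y_k$ by one. By the triangle inequality, either the initial or the final configuration has $d\ge M/2$. Let $Q$ project on such configurations. Two applications of the Cauchy--Schwarz inequality, with $\av{n_i^2}\le C$ and (\ref{Ag}), give
\begin{equation}
\av{a_0^\dagger a_j}\le C\big(\av{n_0Q}^{1/2}+\av{n_jQ}^{1/2}\big)\le C\av Q^{1/4}\le Ce^{-\alpha M/4}.
\label{corr}
\end{equation}

Now let $Y$ be the lower median of the $y_k$; it attains the minimum defining $d$. If $d<M-1$, more than $M+1$ of the $y_k$ equal $Y$. A hop across the first weak bond then changes $Y$ by $+1$ or $-1$ according to its direction, and all other hops leave $Y$ unchanged.

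Put the twist on the first weak bond and use the trial state $e^{\pm i\theta Y}\Psi$, with the sign that cancels the twist on these hops. A phase remains only on hops across weak bonds for which both configurations have $d\ge M-1$. It is at most $2|\theta|$, since $Y$ never changes by more than one. Therefore
\begin{equation}
E_N(\theta)-E_N\le2\theta^2e^{-2\alpha(M-1)}(\Phi,T\Phi)\le2\theta^2e^{-2\alpha(M-1)}.
\label{stiff}
\end{equation}

Use (\ref{corr}) with $r<|j|\le2r$, and (\ref{stiff}) with $r<L/2\le2r$. This proves (\ref{decay}) with any exponent smaller than $\beta$. The monotone function $q(\mu)$ is continuous almost everywhere, so letting $\mu_2\downarrow\mu$ through rational values and $\sigma\downarrow0$ gives the first range of exponents. Letting $\sigma\downarrow1$ gives the second. $\square$

\bigskip
For the classical field the barrier estimate can be reversed, and this makes the threshold exact.

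\medskip\noindent{\it Proof of Theorem 2.} The minimizer solves $h\phi+U\phi^3=0$ and is either strictly positive or identically zero. Thus $h\phi\le0$ and $U\phi_{\max}^2\le V+2$. Lemmas 1 and 2 give $\min_iJ_i\le L^{-1/q+o(1)}$, and hence $\rho_L^{\rm cl}\le L^{1-1/q+o(1)}$.

For the lower bounds fix $p<q$, and choose $s>0$ so small that $\mu-s>-2-\Delta$ and $p<q(\mu-s)$. The operator $h+U\phi^2$ is non-negative, either because it has the positive zero mode $\phi$ or because the minimizer is $\phi=0$. If $U\phi_i^2<s$ on the whole ring, then $h+s>0$. By (ii) this is exponentially unlikely, and we discard it.

Given a site $i$ with $U\phi_i^2<s$, let $I$ be the maximal interval around it on which this inequality holds. Then $h_I+s$ is positive definite, and $(h+s)\phi\ge0$ in $I$. On the sites adjacent to $I$ we have $\phi\ge\sqrt{s/U}$. Applying $G=(h_I+s)^{-1}$ gives $\phi_i\ge\sqrt{s/U}\,(g_i^-+g_i^+)$. By (\ref{gg}) and $G_{ii}\ge1/(V+s)$, it follows that $\phi_i^2\ge c/B_I(\mu-s)$. So at every site
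\[
\phi_i^{-2}\le Z_i\equiv C\Big[1+\sum_{I\ni i,\ |I|<L}B_I(\mu-s)\Big],\qquad J_i^{-1}\le\tfrac12(Z_i+Z_{i+1}).
\]

There are $\ell$ intervals of length $\ell$ through $i$, so (\ref{dich}) bounds $\overline{Z_i^{\,p}}$ uniformly in $L$. A union bound gives $\max_iZ_i\le L^{1/p+o(1)}$, which proves the formula for $\zeta$ as $p\uparrow q$. If $q<1$, the inequality $(\sum_iZ_i)^p\le\sum_iZ_i^p$ gives $\sum_iZ_i\le L^{1/p+o(1)}$, which is the matching bound on $\rho_L^{\rm cl}$. If $q>1$, take $p=1$. Dropping the terms with $|I|>\ell$ changes $Z_i$ in the mean by an amount exponentially small in $\ell$, and leaves variables with a finite range of dependence. So $L^{-1}\sum_iZ_i$ converges in probability to a finite constant. $\square$

\bigskip
It remains to locate the line. With $B_0=1$ and $B_{-1}=0$, the recursion $B_{\ell+1}=(v_{\ell+1}B_\ell-B_{\ell-1})_+$ holds, where $(\cdot)_+$ is the positive part.

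\medskip\noindent{\it Proof of Theorem 3(a).} For $\Delta-2\sqrt\Delta<\mu<\Delta$ we have $\overline{B_1}\le(\Delta-\mu)^2/4\Delta<1$, so $q>1$. This is the upper bound.

Now put $\gamma=(1+\Delta)^{-1/2}$, $\mu=\Delta-2/\gamma$ and $W_\ell=(B_\ell-\gamma B_{\ell-1})_+$. Average $W_{\ell+1}=[(v_{\ell+1}-\gamma)B_\ell-B_{\ell-1}]_+$ over $v_{\ell+1}$, keeping only the top fraction $\gamma$ of its values. The result is non-negative, and it is at least
\[
\gamma(\Delta-\mu-\gamma\Delta-\gamma)B_\ell-\gamma B_{\ell-1}=B_\ell-\gamma B_{\ell-1}.
\]
Hence $\overline{B_\ell}\ge\overline{W_\ell}\ge W_0=1$ for all $\ell$, and $q\le1$. This is the lower bound. $\square$

\medskip\noindent{\it Proof of Theorem 3(b).} While $B_\ell>0$, put $z_\ell=(1-B_{\ell-1}/B_\ell)/\kappa\le1/\kappa$. The recursion becomes
\[
\frac{B_{\ell+1}}{B_\ell}=(1+\kappa y)_+,\qquad z_{\ell+1}=\frac y{1+\kappa y},\qquad y=z_\ell+\xi .
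\]
Here $\xi=\epsilon_{\ell+1}/\kappa-\hat\mu\kappa$ has mean $-\hat\mu\kappa$ and variance $\kappa$, and $|\xi|\le C\sqrt\kappa$. Thus $\overline{B_\ell^{\,p}F(z_\ell)}=({\cal K}^\ell F)(1/\kappa)$, where
\[
({\cal K}F)(z)=\overline{F_\kappa(z+\xi)},\qquad F_\kappa(y)=(1+\kappa y)_+^p\,F\Big(\frac y{1+\kappa y}\Big).
\]
We construct test functions for ${\cal K}$ from the differential operators
\[
{\cal A}=pz-z^2\partial_z,\qquad{\cal L}=\tfrac12\partial_z^2-\hat\mu\,\partial_z+{\cal A}.
\]

Let $\psi>0$ be the ground state of (\ref{osc}), and suppose $e=e(\hat\mu,p)\ne0$. Substitution shows that $f=e^{z^3/3+\hat\mu z}\psi$ obeys ${\cal L}f=-ef/2$. By the standard asymptotics at an irregular singular point \cite{Olver}, $f$ and its derivatives decay faster than any power as $z\to-\infty$. As $z\to+\infty$, $f$ has a termwise differentiable expansion $z^p(f_0+f_1/z+\cdots)$ with $f_0>0$.

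Let $\omega(z)=(1+z)^p$ for $z\ge0$, and $\omega(z)=1-z$ for $z<0$. Let $\chi\ge0$ be smooth, equal to 1 for $z\le-2$ and to 0 for $z\ge-1$. Since ${\cal L}\chi=pz$ for $z\le-2$, the function $F=f+c_0\,{\rm sgn}(e)\chi$ with small $c_0>0$ satisfies
\begin{equation}
{\rm sgn}(e)\,{\cal L}F\le-c\,\omega .
\label{LF}
\end{equation}
Direct differentiation gives $\partial_\kappa F_\kappa=({\cal A}F)_\kappa$. The function ${\cal A}^2F$ is $O(z^p)$ at $+\infty$ and $O(z^2)$ at $-\infty$. The first three derivatives of $F$, and $({\cal A}F)'$, are $O(\omega)$. Taylor expansion in $\kappa$, and then in $\xi$, therefore gives
\begin{equation}
{\cal K}F=F+\kappa{\cal L}F+O(\kappa^{3/2})\,\omega\qquad\text{uniformly for }-\kappa^{-1/2}\le z\le\kappa^{-1}.
\label{KF}
\end{equation}

Suppose $e>0$. Then $c\le F\le C\omega$, and (\ref{LF}), (\ref{KF}) give ${\cal K}F\le(1-c\kappa)F$ in this range for small $\kappa$. The same holds for $z<-\kappa^{-1/2}$, where $F=c_0+o(\kappa)$ both before and after the step and $(1+\kappa y)_+^p\le1-c\sqrt\kappa$. So $\overline{B_\ell^{\,p}}\to0$, and $q>p$.

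Suppose $e<0$. For small $\kappa$ the positive part $F_+$ vanishes for $z<-\kappa^{-1/2}$, so ${\cal K}F_+\ge\max({\cal K}F,0)\ge F_+$ for all $z\le1/\kappa$. On this half-line $F_+$ is bounded, and $F_+(1/\kappa)>0$. So $\overline{B_\ell^{\,p}}$ does not tend to zero, and $q\le p$.

The function $e$ is concave in $p$ and tends to $-\infty$ as $p\to\infty$. At $p=0$, (\ref{osc}) equals $(-\partial_z+z^2+\hat\mu)(\partial_z+z^2+\hat\mu)$, which has no normalizable zero mode, so $e>0$. Hence $e$ changes sign at exactly one positive $p$, and $q$ converges to it.

Finally, $e(\hat\mu,1)$ is strictly increasing for $\hat\mu\ge0$, and two trial functions bracket its root. At $\hat\mu=0.35$, a Gaussian state whose density has mean $0.7$ and variance $0.22$ has energy
\[
1/0.88-2.0944+3.64\times0.22+3\times0.22^2<0 .
\]
At $\hat\mu=0.43$, put $s=z-0.7$ and $R=2s+0.7s^2$. Subtracting the non-negative operator $(-\partial_z+R)(\partial_z+R)$ from (\ref{osc}) leaves
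\[
0.0464-0.024s-0.2s^2+0.51s^4\ge0.0416-0.23s^2+0.51s^4>0.015 .
\]
So $0.35<\hat\mu_c<0.43$. The asymptotic formula for $\mu_c$ follows from the two cases above with $p=1$. $\square$

\medskip\noindent{\it Proof of the Corollary.} Taking $u_i=L^{-1/2}$ in (\ref{HF}) and letting $L\to\infty$ gives $\mu\le2U-2$ at unit filling. By Theorem 1(a) it suffices that $2U<\mu_c+2$. By (\ref{bounds}), $\mu_c+2\ge(\sqrt{1+\Delta}-1)^2$, which gives the first condition in (\ref{unit}). For $\Delta$ below some fixed $\Delta_0$, Theorem 3(b) gives $\mu_c+2>0.35(\Delta^2/3)^{2/3}$, and this exceeds $2U$ when $\Delta>6.5\,U^{3/4}$. For small $U$, the range $\Delta\ge\Delta_0$ is covered by the first condition.

If $\Delta>4U+30$, a site with $\epsilon_i>\Delta/2$ has $v_i-1>\Lambda\equiv\Delta/2-2U+1>16$. A run of $\ell$ such sites has probability $4^{-\ell}$ and gives $B_\ell\ge\Lambda^\ell$. Thus $q\le\ln4/\ln\Lambda<1/2$, and Theorem 1(b) applies. $\square$

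\bigskip
The physical reason why a one-particle quantity controls the interacting system is that the repulsion can only help to empty a barrier. A barrier of strength $x$ occurs with probability of order $x^{-q}$, up to logarithms, so the weakest links on a scale $r$ are at most about $r^{-1/q}$. The charging energy on that scale is typically no smaller than about $1/r$. For $q<1$ the links are the smaller of the two, and the charges between them are locked. The power-law stiffness of the classical field then gives way to the much faster decay (\ref{decay}).

For the quantum model our criterion is only sufficient. We have not proved superfluidity anywhere above $\mu_c$, we have not treated the Mott boundary, and the decay we obtain is stretched exponential where exponential decay is expected. Theorem 1(a) does show that, for every $U$, the weakest link is at least as weak as in the classical field, so that $\zeta\le1-1/q$. If the renormalization-group theory of Ref.~\cite{Yao} is accepted, this forces $K\ge q/(q-1)$ in the superfluid. The condition $K=3/2$ used in Ref.~\cite{PS} then cannot give the SF-BG line wherever $q<3$.

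\end{document}
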